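\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\def\cC{\mathcal C}
\def\cK{\mathcal K}
\def\cH{\mathcal H}
\def\cF{\mathcal F}
\def\cR{\mathcal R}
\def\B{\mathcal B}
\def\Comod{\mathrm{Comod}}
\def\tr{\mathrm{tr}}
\newcommand{\pf}{\noindent\textbf{Proof}. }

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\newtheorem{ex}[theo]{Example}

\title{\textbf{\textsc{Hopf-Galois Systems without Multiplication}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
By a theorem of Bichon, a Hopf-Galois system yields a biGalois extension and a monoidal equivalence. We extend this theorem to systems whose multiplication is defined only on a subsystem, or not at all. Under a regularity hypothesis, a linear form of the antipode axiom forces the universal algebras generated by such a system to be non-zero. This gives a necessary and sufficient non-vanishing criterion, over any field, for all coalgebras with an anti-endomorphism and without cocommutative subcoalgebras. When cocommutative subcoalgebras are allowed, we show that non-vanishing is undecidable.
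\end{abstract}

\section*{Introduction}

This paper is about how much of the algebra structure of a Hopf-Galois system must be known in order to produce a monoidal equivalence.

\smallskip

J. Bichon \cite{HG} defines a Hopf-Galois system as four non-zero algebras $(A,B,Z,T)$, related by coproducts and by an antipode $S:T\to Z$. His main result (Theorem 1.2 and Corollary 1.4 of \cite{HG}) says that $Z$ is then an $A$-$B$-biGalois extension, so that $\Comod(A)$ and $\Comod(B)$ are monoidally equivalent by Schauenburg's theorem \cite{Sc1}. When the algebras are given by generators and relations, the one hypothesis that is hard to check is $Z\neq0$. It has been settled family by family: in \cite{Bi1} for the Hopf algebras of bilinear forms, in \cite{Bi2} for the universal cosovereign Hopf algebras, and in \cite{HG} for the free Hopf algebras on matrix coalgebras. The Galois extensions for the first two families are classified in \cite{Au,Bi3}. In all these cases the generators span a sum of matrix coalgebras. A general categorical framework for related questions is given by K. Coulembier \cite{Co}; its invariant, the homological kernel, involves the whole monoidal category and not only its generators.

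\medskip

We start from two coalgebras $C,D$, two bicomodules $M,N$ forming a Morita-Takeuchi context, and an anti-comultiplicative map $S$. A multiplication is given only on a subsystem $(A,B,Z,T)$. We replace the antipode axiom \textsf{(HG4)} of \cite{HG} by the requirement that it hold for some bilinear map $M\times M\to Z$ extending the product of $Z$. No associativity is imposed, so this is a system of linear equations. Theorem 1.4 states that, if the subsystem satisfies a regularity condition, these data generate a Hopf-Galois system, and the linear equivalence $\Comod(C)\cong\Comod(D)$ extends to a monoidal one.

When the subsystem is everything, regularity is automatic and the statement is Bichon's theorem, which we use in the last step of the proof. At the other extreme there is no multiplication, and regularity means that $C$ and $D$ have no non-zero cocommutative subcoalgebra. We then obtain the following criterion (Corollary 1.5): \emph{the universal algebra is non-zero if and only if $1$ is not a linear combination of its defining relators}. The field and the map $S$ are arbitrary, and the coalgebras need not be finite-dimensional or cosemisimple. The non-vanishing theorems quoted above are special cases.

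One would like to drop regularity altogether. This is impossible: neither of its two parts can be omitted, and for finite-dimensional coalgebras with a group-like element no algorithm decides non-vanishing.

\smallskip

The proof follows the pattern of Bergman's diamond lemma \cite{Be}, which was applied to matrix generators by W. Nichols \cite{Ni} and in \cite{Bi1,Bi2}. Bases are replaced here by idempotents and Morita theory. The ordering of the generators is allowed to depend on their position in a word, as for the $\mathbb Z$-PBW bases of \cite{PP}. We make the antipode bijective by Schauenburg's direct limit construction \cite{Sc2}.

\medskip

Section 1 contains the definitions, the main theorem and its general consequences. The theorem is proved in Section 2. Section 3 makes the criterion explicit for sesquilinear forms over a finite-dimensional algebra, and Section 4 contains the counterexamples.

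\medskip

\noindent
\textbf{Notations and conventions}. We work over a field $k$ and refer to \cite{Mo} for coalgebras. If $\cC$ is a coalgebra with dual algebra $\Lambda$, we view the elements of $\cC^{\otimes n}$ as linear forms on $\Lambda^{\otimes n}$. For $c\in\cC$ and $a\in\Lambda$, the translates $c(a\,\cdot)$ and $c(\cdot\,a)$ belong to $\cC$. For idempotents $p,q,u\in\Lambda$ we put
$$\cC[p,q]=\{c\in\cC : c=c(p\cdot q)\},\qquad \Delta^u(c)(\phi\otimes\psi)=c(\phi u\psi).$$
Thus $\Delta^u$ maps $\cC[p,q]$ to $\cC[p,u]\otimes\cC[u,q]$. Equivalences of categories are $k$-linear.

\section{Definitions and main results}

\begin{defi}
A context is a coalgebra $\cC$, together with orthogonal idempotents $e_1,e_2\in\cC^*$ of sum $\varepsilon$ and a coalgebra anti-endomorphism $S$ such that $e_i\circ S=e_i$.
\end{defi}

We put $C_{ij}=\cC[e_i,e_j]$ and $(C,D,M,N)=(C_{11},C_{22},C_{12},C_{21})$. Then $C$ and $D$ are coalgebras, $M$ and $N$ are bicomodules, and $S(C_{ij})\subset C_{ji}$. The maps
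$$\gamma=\Delta^{e_2}:C\to M\otimes N,\qquad \delta=\Delta^{e_1}:D\to N\otimes M$$
form a set of pre-equivalence data in the sense of Takeuchi \cite{Ta2}. We shall constantly use
$$\rho=(1\otimes S)\gamma:C\to M\otimes M,\qquad \lambda=(S\otimes1)\delta:D\to M\otimes M.$$

A \emph{total Hopf-Galois system} \cite{Gr} is a context in which the $C_{ij}$ are non-zero algebras, the maps $\Delta^{e_l}:C_{ij}\to C_{il}\otimes C_{lj}$ and $\varepsilon:C_{ii}\to k$ are algebra morphisms, and
\begin{equation}\label{ant}
c_{(1)}S(c_{(2)})=\varepsilon(c)1,\qquad S(c_{(1)})c_{(2)}=\varepsilon(c)1
\end{equation}
for all $i,j$ and $c\in C_{ii}$, where $c_{(1)}\otimes c_{(2)}=\Delta^{e_j}(c)$. This is the same thing as a connected cogroupoid with two objects. The map $S$ is then anti-multiplicative, and every biGalois extension is part of such a system (\cite{Bi3}, Section 2).

\begin{defi}
A pair $(\cC,\cK)$ is a context $\cC=(C,D,M,N)$ with an $S$-stable subcoalgebra $\cK=(A,B,Z,T)$ that is endowed with the structure of a total Hopf-Galois system. The pair is a Hopf-Galois presystem if the following axiom holds.

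\smallskip
\noindent
$\mathsf{(HG4')}$ There is a linear map $\mu:M\otimes M\to Z$, extending the product $m_Z$ of $Z$, such that $\mu\rho(c)=\varepsilon(c)1$ and $\mu\lambda(d)=\varepsilon(d)1$ for all $c\in C$, $d\in D$.

\smallskip
\noindent
The pair is regular if the following two conditions hold.

\smallskip
\noindent
$\mathsf{(R1)}$ $\cK\wedge\cK=\cK$, and $\cC/\cK$ is an injective left $\cC$-comodule.

\smallskip
\noindent
$\mathsf{(R2)}$ Every cocommutative subcoalgebra of $C$ (resp. $D$) lies in $A$ (resp. $B$).
\end{defi}

The equality $\cK\wedge\cK=\cK$ means that $\Delta$ induces an injection $\cC/\cK\to\cC/\cK\otimes\cC/\cK$. Condition \textsf{(R1)} holds if $\cK$ is a direct summand of the coalgebra $\cC$, and its second half holds whenever $\cC$ is hereditary. By linear algebra, $\mathsf{(HG4')}$ is equivalent to the implication
\begin{equation}\label{lin}
\rho(c)-\lambda(d)\in Z\otimes Z\ \Longrightarrow\ m_Z(\rho(c)-\lambda(d))=(\varepsilon(c)-\varepsilon(d))1 .
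\end{equation}
It forces $\gamma$ and $\delta$ to be injective, since their kernels are subcoalgebras on which the counit vanishes.

The \emph{envelope} $\cH=\bigoplus H_{ij}$ of a pair is defined as follows. The algebra $H_{ij}$ is generated by the vector space $C_{ij}$, subject to the relations (\ref{ant}) and to the condition that $K_{ij}\to H_{ij}$ be a morphism of unital algebras.

\begin{prop}
Assume that $\gamma,\delta$ are injective and that $H_{12}\neq0$. Then $\cH$ is a total Hopf-Galois system, $H_{12}$ is an $H_{11}$-$H_{22}$-biGalois extension, and the monoidal equivalence $-\square_{H_{11}}H_{12}$ extends the equivalence $-\square_CM:\Comod(C)\to\Comod(D)$.
\end{prop}

\pf Extend $\Delta^{e_l}$ and $\varepsilon$ multiplicatively, and $S$ anti-multiplicatively. These maps respect the relations coming from $\cK$. The map $S$ exchanges the two families (\ref{ant}), and $\varepsilon$ respects them. The coproduct sends $c_{(1)}S(c_{(2)})$ to $c_{(1)}S(c_{(4)})\otimes c_{(2)}S(c_{(3)})=\varepsilon(c)1\otimes1$, and likewise for the second family. So all these maps are defined on $\cH$. The identities (\ref{ant}) hold on generators, hence everywhere. The counits and $S:H_{21}\to H_{12}^{\rm op}$ show that the four algebras are non-zero. Bichon's theorem now gives the biGalois extension and the monoidal equivalence.

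Let $\Phi,\Psi,\Phi',\Psi'$ be the cotensor products with $M,N,H_{12},H_{21}$. Pre-equivalence data with injective structure maps define inverse equivalences \cite{Ta2}. This applies to $(\Phi,\Psi)$ and to $(\Phi',\Psi')$. The map $\cC\to\cH$ induces natural maps $a_V:\Phi V\to\Phi'V$ and $b_W:\Psi W\to\Psi'W$. The composite $\Psi'(a_V)\circ b_{\Phi V}$ is the isomorphism $\Psi\Phi V\cong V\cong\Psi'\Phi'V$. Hence every $a_V$ is surjective and every $b_W$ is injective. By symmetry, every $a_V$ is bijective. $\square$

\medskip

Here is the main result.

\begin{theo}
Let $(\cC,\cK)$ be a regular pair.

\noindent
1) If it is a Hopf-Galois presystem, then its envelope is a total Hopf-Galois system. In particular $H_{12}$ is an $H_{11}$-$H_{22}$-biGalois extension, and $-\square_CM$ extends to a monoidal equivalence $\Comod(H_{11})\cong^\otimes\Comod(H_{22})$.

\noindent
2) Assume that $S$ is injective. Then $\cC\to\cH$ is injective if and only if the pair is a Hopf-Galois presystem.
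\end{theo}

The proof is given in the next section. Let us first consider a context $\cC$ with no multiplication. Its envelope is defined by the relations (\ref{ant}) alone. The Hopf algebra $H_{11}$ then depends only on $(C,S)$, and we denote it by $H(C,S)$. This is the construction that underlies Takeuchi's free Hopf algebras \cite{Ta1,Ni}. We call a coalgebra \emph{non-abelian} if it has no non-zero cocommutative subcoalgebra.

\begin{coro}
Let $(C,D,M,N)$ be a context with $C$ and $D$ non-abelian. The following are equivalent.

\noindent
a) There is a linear form $\mu$ on $M\otimes M$ with $\mu\rho=\varepsilon_C$ and $\mu\lambda=\varepsilon_D$.

\noindent
b) The algebra $H_{12}$ is non-zero.

\noindent
c) $(H(C,S),H(D,S),H_{12},H_{21})$ is a Hopf-Galois system.

\noindent
In this case $\Comod(H(C,S))$ and $\Comod(H(D,S))$ are monoidally equivalent.
\end{coro}

\pf Let $\cK_0=(k,k,k,k)$ be the trivial system. The pair $(\cC\oplus\cK_0,\cK_0)$ is regular and has the same envelope as $\cC$. It is a presystem if a) holds, so a) implies c). Clearly c) implies b). If b) holds, we get $\mu$ by composing the product of $H_{12}$ with a linear form that sends $1$ to $1$. $\square$

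\medskip

The largest cocommutative subcoalgebra of $C$ is the orthogonal of the commutator ideal of $C^*$. It is therefore defined by the linear equation
\begin{equation}\label{coc}
c_{(1)}\otimes c_{(2)}\otimes c_{(3)}\otimes c_{(4)}=c_{(1)}\otimes c_{(3)}\otimes c_{(2)}\otimes c_{(4)} .
\end{equation}
In particular, $C$ is non-abelian if and only if $C\otimes\bar k$ has no group-like element. We can now show that Corollary 1.5 accounts for all Galois extensions.

\begin{coro}
Let $C$ be a non-abelian coalgebra with an anti-endomorphism $S$. Up to isomorphism, the left $H(C,S)$-Galois extensions are exactly the algebras $H_{12}$ of the contexts $(C,D,M,N)$ that extend $(C,S)$, have $D$ non-abelian, and satisfy a). The Hopf algebras whose comodule category is monoidally equivalent to $\Comod(H(C,S))$ are exactly the corresponding $H(D,S)$.
\end{coro}

\pf Put $H=H(C,S)$ and let $Z$ be a left $H$-Galois extension. Let $F_1$ be the forgetful functor on finite-dimensional $H$-comodules, and let $F_2=-\square_HZ$. The coends $L_{ij}=\mathsf{Hom}^\vee(F_j,F_i)$ form a total Hopf-Galois system with $L_{11}=H$ and $L_{12}=Z$ (\cite{HG}, proofs of Proposition 1.5 and Corollary 1.8). Let $C_{ij}$ be the same coends, taken over the finite-dimensional $C$-comodules. The left dual of a $C$-comodule is again a $C$-comodule through $S$, functorially. So the transposition formula that defines the antipode of $(L_{ij})$ also makes $(C_{ij})$ a context, with $C_{11}=(C,S)$.

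The canonical maps $C_{ij}\to L_{ij}$ commute with $\Delta$, $\varepsilon$ and $S$, and hence induce an $H$-colinear algebra morphism $H_{12}\to Z$. Thus $H_{12}\neq0$, condition a) holds, and Proposition 1.3 applies. A morphism of Galois extensions is an isomorphism (\cite{Bi3}, Section 1), so $H_{12}\cong Z$. A one-dimensional comodule over $D\otimes\bar k$ would correspond, by Proposition 1.3, to a comodule over $C\otimes\bar k$ that is invertible over $H\otimes\bar k$, hence one-dimensional. So $D$ is non-abelian.

The last assertion follows from \cite{Sc1}: every monoidal equivalence comes from a biGalois extension, and its right Hopf algebra is determined by its left Galois structure. $\square$

\section{Proof of the main theorem}

In part 2) of Theorem 1.4, the necessity of $\mathsf{(HG4')}$ is clear: compose the product of $H_{12}$ with a linear retraction onto $Z$. The rest follows from the next statement.

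\begin{prop}
Let $(\cC,\cK)$ be a regular presystem. Assume that $k$ is algebraically closed and that $S$ is bijective on $\cC$ and on $\cK$. Then $M\to H_{12}$ is injective.
\end{prop}

To deduce the theorem, take any regular presystem, extend the scalars to $\bar k$, and pass to the direct limit of $\cC\to\cC\to\cdots$ along $S^2$, and similarly for $\cK$. The map $S$ becomes bijective. The limit of $\cK$ is a total Hopf-Galois system, because a direct limit of non-zero unital algebras is non-zero. Both operations are exact and commute with tensor products. Hence they preserve (\ref{lin}), the equality $\cK\wedge\cK=\cK$ and, by (\ref{coc}), condition \textsf{(R2)}.

They also preserve the injectivity of $Q=\cC/\cK$. For scalar extension, this is because injective comodules are the summands of cofree ones. For the limit, it is enough by Zorn's lemma to extend morphisms $X\to Q$ along inclusions $X\subset Y$ of finite-dimensional comodules. Such data involve finitely many elements and equations, so they come from a finite stage, where the extension exists.

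By Proposition 2.1, the original algebra $H_{12}$ thus maps to a non-zero algebra, and 1) follows from Proposition 1.3. If $S$ is injective, then $M$ embeds in the limit, and hence in $H_{12}$. The injections $S:N\to M$, $\gamma$ and $\delta$ then show that $N$, $C$ and $D$ embed in $\cH$. This proves 2).

\medskip

For the rest of the section we assume the hypotheses of Proposition 2.1. Let $\Lambda=\cC^*$ and $I=\cK^\perp$. Let $\sigma$ be the anti-automorphism $\phi\mapsto\phi\circ S$ of $\Lambda$, and put $\theta=\sigma^2$. Then $\sigma(I)=I$ and
$$S^{-1}(\cC[p,q])=\cC[\sigma q,\sigma p].$$
We call an idempotent $u\in I$ \emph{full} if it is non-zero on every simple subcoalgebra not contained in $\cK$. This property is preserved by $\sigma^{\pm1}$. Note that $\cK$ meets $\cC[u,1]$ and $\cC[1,u]$ trivially, since $u\in I$. A tensor $\xi\in\cC[1,u]\otimes\cC[u,1]$ is \emph{$u$-balanced} if $\xi(\phi h\otimes\psi)=\xi(\phi\otimes h\psi)$ for all $h\in u\Lambda u$.

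\begin{lemm}
Let $u$ be full. The kernel of $\Delta^u$ is $\cK$, and its image is the space of $u$-balanced tensors. There is a projection $P_u$ of $\cC\otimes\cC$ onto this image that commutes with the left translations of the first factor.
\end{lemm}

\pf The kernel is the subcoalgebra $(\Lambda u\Lambda)^\perp$. It contains $\cK$, and its coradical lies in $\cK$. The coradical filtration and $\cK\wedge\cK=\cK$ show that it equals $\cK$. So the image is a subcomodule of $\cC\otimes\cC$, for the left coaction on the first factor, that is isomorphic to $\cC/\cK$. It is a direct summand by \textsf{(R1)}, which gives $P_u$.

The image consists of balanced tensors. It remains to see that a balanced $\eta\in\ker P_u$ is zero. For $a\in\Lambda$, the translate
$$\phi\otimes\psi\longmapsto\eta(au\phi\otimes\psi)=\eta(a\otimes u\phi u\psi)$$
lies both in $\ker P_u$ and in the image of $\Delta^u$, so it vanishes. Taking $\phi=1$ gives $\eta=0$. $\square$

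\begin{lemm}
Let $a,b,u,v$ be idempotents, with $u$ and $v$ full. In $W=\cC[a,u]\otimes\cC[u,v]\otimes\cC[v,b]$ consider
$$X=\Delta^u(\cC[a,v])\otimes\cC[v,b],\qquad X'=\cC[a,u]\otimes\Delta^v(\cC[u,b]).$$
Then $X\cap X'=(\Delta^u\otimes1)\Delta^v(\cC[a,b])$, and there is a projection $1\otimes P$ of $W$ onto $X'$ that preserves $X$.
\end{lemm}

\pf By Lemma 2.2, $X$ consists of the elements that are $u$-balanced in the first two factors, and $X'$ of those that are $v$-balanced in the last two. On $\cC[a,v]$, the map $\Delta^u$ is injective and commutes with right translations by $v\Lambda v$. So for $\xi\in\cC[a,v]\otimes\cC[v,b]$, we have $(\Delta^u\otimes1)\xi\in X'$ if and only if $\xi$ is $v$-balanced. This gives the intersection. Put $P(\xi)(\phi\otimes\psi)=P_v(\xi)(u\phi\otimes\psi b)$. This is a projection of $\cC[u,v]\otimes\cC[v,b]$ onto $\Delta^v(\cC[u,b])$. It commutes with left translations by $u\Lambda u$, so $1\otimes P$ preserves $X$. $\square$

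\medskip

The next lemma is a form of the Morita invariance of twisted traces.

\begin{lemm}
Let $p,q$ be full, and let $c_0\in\cC[p,\theta p]$ and $c_0'\in\cC[q,\theta q]$ satisfy $c_0(\phi q\chi)=c_0'(\chi\theta(p\phi))$ for all $\phi,\chi\in\Lambda$. Then there is $\tau\in\cC$ such that $\tau(p\,\cdot)=c_0$, $\tau(\cdot\,\theta q)=c_0'$, and
\begin{equation}\label{trace}
\tau(\phi\chi)=\tau(\chi\theta(\phi))\quad\text{whenever }\phi\in I\text{ or }\chi\in I.
\end{equation}
\end{lemm}

\pf For $h\in p\Lambda p$ we have $c_0(h\phi q\chi)=c_0'(\chi\theta(h)\theta(p\phi))=c_0(\phi q\chi\theta(h))$. Hence $c_0(h\,\cdot)-c_0(\cdot\,\theta h)$ lies in $\ker\Delta^q\cap\cC[p,1]=0$. The tensor $\phi\otimes\chi\mapsto c_0(\chi\theta(\phi))$ is therefore $p$-balanced, and Lemma 2.2 gives $\tau\in\cC$ with
$$\tau(\phi p\chi)=c_0(\chi\theta(\phi)).$$
In particular $\tau(p\,\cdot)=c_0$. For $a\in\Lambda$, this formula shows that $\tau(a\,\cdot)-\tau(\cdot\,\theta a)\in\ker\Delta^p=\cK$, which is (\ref{trace}) for $\chi\in I$. Using this twice, we get for every $\chi$
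$$\tau(\phi p\psi\chi)=\tau(p\psi\chi\theta(\phi p))=\tau(\chi\theta(\phi p\psi)).$$
Thus $\tau(\cdot\,\chi)-\tau(\chi\theta(\cdot))\in\ker\Delta^p=\cK$, which is (\ref{trace}) for $\phi\in I$. Finally
$$\tau(\chi\theta(p\phi q))=\tau(p\phi q\chi)=c_0(\phi q\chi)=c_0'(\chi\theta(p\phi)),$$
so $\tau(\cdot\,\theta q)-c_0'\in\ker\Delta^{\theta p}\cap\cC[1,\theta q]=0$. $\square$

\bigskip

\noindent
\textbf{Proof of Proposition 2.1}.

\smallskip
\noindent
\emph{Step 1: idempotents.} Let $E\not\subset\cK$ be a simple subcoalgebra of $\cC$. In the matrix algebra $E^*$, neither $e_1$ nor $e_2$ has rank $0$, since $\gamma$ and $\delta$ are injective. Neither has rank $1$, by \textsf{(R2)}. The coradical of $C$ is the direct sum of the matrix coalgebras $E\cap C$, for $E$ simple in $\cC$, and there is a coalgebra projection of $C$ onto it (\cite{Mo}, Theorem 5.4.2). Choose two distinct diagonal matrix units in each $(E\cap C)^*$ with $E\not\subset\cK$, and pull back these two families. We get orthogonal idempotents $p_1,p_{-1}\in C^*=e_1\Lambda e_1$. They vanish on the coradical of $A$ and hence, being idempotent, on $A$. So they are full. Put $p_0=e_1-p_1-p_{-1}$. In the same way write $e_2=q_1+q_0+q_{-1}$ with $q_{\pm1}$ full.

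For $j\geq1$ and $x,y\in\{-1,0,1\}$, define
$$p^1_x=p_x,\quad q^1_y=q_y,\qquad p^{j+1}_{-x}=\sigma(p^j_x),\quad q^{j+1}_{-y}=\sigma^{-1}(q^j_y).$$
For each $j$, the spaces $M$, $C$ and $D$ are the direct sums of the subspaces
$$M^j_{(x,y)}=\cC[p^j_x,q^j_y],\qquad C^j_{x,x'}=\cC[p^j_x,\sigma p^{j+1}_{x'}],\qquad D^j_{y,y'}=\cC[\sigma q^j_y,q^{j+1}_{y'}],$$
and $Z\subset M^j_{(0,0)}$. For $c\in C^j_{x,x'}$ and $d\in D^j_{y,y'}$ we have
\begin{align}
\rho(c)&=\sum_y(1\otimes S)\Delta^{q^j_y}(c)\ \in\ \bigoplus_yM^j_{(x,y)}\otimes M^{j+1}_{(x',-y)},\label{rho}\\
\lambda(d)&=\sum_x(S\otimes1)\Delta^{\sigma p^j_x}(d)\ \in\ \bigoplus_xM^j_{(x,y)}\otimes M^{j+1}_{(-x,y')}.\label{lam}
\end{align}

\noindent
\emph{Step 2: the filtration.} Let $\cF$ be the algebra generated by $M$, subject only to the condition that $Z\to\cF$ be a unital algebra morphism. It is the free product of $Z$ with the tensor algebra of a complement of $Z$ in $M$. We have $H_{12}=\cF/J$, where $J$ is the ideal generated by the relators
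$$r(c)=\rho(c)-\varepsilon(c)1,\qquad r'(d)=\lambda(d)-\varepsilon(d)1.$$
These vanish in $\cF$ for $c\in A$ and $d\in B$.

Call the pairs $(x,y)$ \emph{letters}, and order them lexicographically. Order words first by length, then lexicographically. For a word $w=s_1\cdots s_n$, let $\cF_w$ be the span of the products
$$z_0m_1z_1\cdots m_nz_n,\qquad z_i\in Z,\quad m_i\in M^i_{s_i}.$$
Subscripts $\leq w$ and $<w$ denote the corresponding sums. By the structure of a free product,
$$\cF_{\leq w}/\cF_{<w}=G_w:=Z\otimes\overline M{}^1_{s_1}\otimes Z\otimes\cdots\otimes\overline M{}^n_{s_n}\otimes Z,$$
where $\overline M{}^i_{(0,0)}=M^i_{(0,0)}/Z$ and $\overline M{}^i_s=M^i_s$ for the other letters.

For $s=(x,y)$ and $s'=(x',y')$, let $\cR^j_{ss'}$ be the sum of
$$r(C^j_{x,x'})\ \text{ if }(y,y')=(1,-1),\qquad\text{and}\qquad r'(D^j_{y,y'})\ \text{ if }(x,x')=(1,-1).$$
By (\ref{rho}) and (\ref{lam}), $ss'$ is the largest word that occurs in these relators when they are placed in positions $j,j+1$. We call the component of type $ss'$ their \emph{leading term}. Let $J_{w,j}\subset\cF_{\leq w}$ be spanned by the above products, with $m_jz_jm_{j+1}$ replaced by an element of $\cR^j_{s_js_{j+1}}$. Put $J_w=\sum_jJ_{w,j}$. Then $J=\sum_wJ_w$, and $J_w=0$ if $w$ has length at most $1$. We shall prove that
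\begin{equation}\label{claim}
J_w\cap\cF_{<w}\subset J_{<w}.
\end{equation}
This implies the proposition. Indeed, let $0\neq f\in J\cap M$, and let $w$ be minimal with $f\in J_{\leq w}$. Then $w$ has length at least $2$, so $f\in\cF_{<w}$, and (\ref{claim}) contradicts minimality.

Fix $w$, and let $\pi:\cF_{\leq w}/J_{<w}\to G_w$ be the projection. Let $Y_j$ be the image of $J_{w,j}$ in $\cF_{\leq w}/J_{<w}$, and put $X_j=\pi(Y_j)$. We prove three assertions:

\smallskip
(i) $\pi$ is injective on each $Y_j$;

(ii) $\pi(Y_i\cap Y_j)=X_i\cap X_j$ for $i<j$;

(iii) there is a projection of $G_w$ onto $X_j$ that preserves every $X_i$ with $i<j$.

\smallskip
\noindent
They imply, by induction on $j$, that $\pi$ is injective on $Y_1+\cdots+Y_j$, which gives (\ref{claim}). Indeed, suppose that $\pi(f+g)=0$, with $f\in\sum_{i<j}Y_i$ and $g\in Y_j$. By (iii), $\pi(g)\in\sum_{i<j}(X_i\cap X_j)$. By (ii) and (i), $g\in\sum_{i<j}(Y_i\cap Y_j)$. So $f+g=0$ by the induction hypothesis.

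\smallskip
\noindent
\emph{Step 3: proof of (i).} The map that sends the factors of a product in $J_{w,j}$ to its class in $G_w$ is a tensor product of linear maps. Its kernel is therefore spanned by the tensors in which some $m_i$ lies in $Z$, or in which the relator has zero leading term. In the first case the product comes from shorter words, so it lies in $J_{<w}$. It thus suffices to show that an element of $\cR^j_{ss'}$ with zero leading term lies in the sum of the $\cR^j_{tt'}$ with $tt'<ss'$.

If only one kind of relator contributes to $\cR^j_{ss'}$, Lemma 2.2 shows that such an element is $r(c)$ with $c\in A$, or $r'(d)$ with $d\in B$. So it is zero.

Both kinds contribute only for $ss'=(1,1)(-1,-1)$. Put $p=p^j_1$ and $q=q^j_1$. Our element is $r(c_0)-r'(d_0)$, where $c_0\in\cC[p,\theta p]$ and $c_0':=S^{-1}(d_0)\in\cC[q,\theta q]$. The vanishing of the leading term reads
$$c_0(\phi q\sigma(\psi))=d_0(\sigma(p\phi)\psi)=c_0'(\sigma(\psi)\theta(p\phi)).$$
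Take $\tau$ as in Lemma 2.4, and put $c=\tau(e_1\cdot e_1)\in C$ and $d=S(\tau(e_2\cdot e_2))\in D$. With $\phi'=e_1\phi e_2$ and $\chi'=e_2\sigma(\psi)e_1$, we have
$$(\rho(c)-\lambda(d))(\phi\otimes\psi)=\tau(\phi'\chi')-\tau(\chi'\theta(\phi')).$$
By (\ref{trace}) this vanishes if $\phi$ or $\psi$ is in $I$. Hence $\rho(c)-\lambda(d)\in Z\otimes Z$, and (\ref{lin}) gives $r(c)=r'(d)$ in $\cF$. Moreover $c(p\,\cdot)=c_0$ and $d(\sigma(q)\,\cdot)=d_0$. So $c_0-c$ only has components in the $C^j_{x,x'}$ with $x<1$, and $d_0-d$ only in the $D^j_{y,y'}$ with $y<1$. Therefore
$$r(c_0)-r'(d_0)=r(c_0-c)-r'(d_0-d)$$
involves only smaller words, as required.

\smallskip
\noindent
\emph{Step 4: proof of (ii) and (iii).} Suppose that $i\leq j-2$. Then $X_i\cap X_j$ is spanned by the images of products that contain a relator in both places. Replacing either relator by its leading term changes such a product by an element of $J_{<w}$. So its class lies in $Y_i\cap Y_j$, which proves (ii) in this case.

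For (iii) we use the tensor product of a projection $Z\to k1$ on the factor $z_j$ with a projection onto the leading terms on the factors $m_j,m_{j+1}$. Any such map preserves $X_i$ for $i\leq j-2$.

It remains to treat $i=j-1$ when $X_{j-1}$ and $X_j$ are both non-zero. The letter $s_j$ must then have one coordinate $1$ and one coordinate $-1$, and there are two cases:
$$\begin{array}{c|c|c}
s_{j-1}s_js_{j+1}&\text{apply }S^{-1}\text{ to}&(a,u,v,b)\\ \hline
\rule{0pt}{3ex}(x,1)(1,-1)(-1,y)&m_j&(p^{j-1}_x,\ q^{j-1}_1,\ p^{j+1}_{-1},\ q^{j+1}_y)\\
\rule{0pt}{3ex}(1,y)(-1,1)(x,-1)&m_{j-1},\ m_{j+1}&(\sigma q^{j-1}_y,\ p^j_{-1},\ q^j_1,\ \sigma p^{j+1}_x)
\end{array}$$
After $S^{-1}$ is applied as indicated, (\ref{rho}) and (\ref{lam}) show that the three factors become the space $W$ of Lemma 2.3, and that the two spaces of leading terms become $X$ and $X'$. The projection of that lemma gives (iii).

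The lemma also shows that $X\cap X'$ is parametrized by $c\in\cC[a,b]$. In the first case $c\in M$, and coassociativity gives the following identity in $\cF$, where $m$ denotes the product:
$$m(r\otimes1)\Delta^{e_1}(c)=c_{(1)}S(c_{(2)})c_{(3)}-c=m(1\otimes r')\Delta^{e_2}(c).$$
Here $c_{(1)}\otimes c_{(2)}\otimes c_{(3)}\in M\otimes N\otimes M$. Write $e_1=\sum_tp^{j+1}_{-t}$ on the left and $e_2=\sum_tq^{j-1}_t$ on the right. The resulting terms belong to the words $(x,1)(t,-1)(-t,y)$ and $(x,t)(1,-t)(-1,y)$ respectively.

In the second case $c\in N$, and with $c_{(1)}\otimes c_{(2)}\otimes c_{(3)}\in N\otimes M\otimes N$ we have
$$m(r'\otimes S)\Delta^{e_2}(c)=S(c_{(1)})c_{(2)}S(c_{(3)})-S(c)=m(S\otimes r)\Delta^{e_1}(c).$$
Write $e_2=\sum_tq^j_t$ on the left and $e_1=\sum_tp^j_{-t}$ on the right. The terms belong to the words $(1,y)(-1,t)(x,-t)$ and $(t,y)(-t,1)(x,-1)$.

In all four expansions, $t=1$ gives $s_{j-1}s_js_{j+1}$ and the other values of $t$ give smaller words. After multiplication by the remaining factors, the left side therefore has its class in $Y_{j-1}$ and the right side in $Y_j$. The image of this class under $\pi$ is the element of $X_{j-1}\cap X_j$ given by $c$ and those factors. Such elements span $X_{j-1}\cap X_j$, so (ii) holds. This completes the proofs of Proposition 2.1 and Theorem 1.4. $\square$

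\section{Hopf-Galois systems for sesquilinear forms}

Let $R$ be a finite-dimensional algebra with an anti-automorphism $a\mapsto\bar a$, not necessarily involutive. For a matrix $x$ over $R\otimes L$, where $L$ is any algebra, let $x^\dagger$ be the transpose of $x$ with the bar applied to $R$. Given $E\in GL_m(R)$ and $F\in GL_n(R)$, let $\B_R(E,F)$ be the universal $k$-algebra $L$ with a matrix $x\in M_{m,n}(R\otimes L)$ such that
$$x^\dagger Ex=F,\qquad xF^{-1}x^\dagger=E^{-1}.$$
This is the algebra $H_{12}$ of the context $\cC=M_{m+n}(R)^*$, in which $S$ is dual to $a\mapsto(E\oplus F)^{-1}a^\dagger(E\oplus F)$. In particular $\B_R(E):=\B_R(E,E)$ is a Hopf algebra. Put
$$R_\natural=R/\mathrm{span}\{ab-b\bar{\bar a} : a,b\in R\},\qquad t(E)=[\tr(E^{-1}E^\dagger)]\in R_\natural.$$

\begin{lemm}
For all $m,n\geq1$, this context satisfies condition a) of Corollary 1.5 if and only if $t(E)=t(F)$.
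\end{lemm}

\pf A form $\mu$ as in a) is an element $\sum p\otimes q$ of $M_{m,n}(R)^{\otimes2}$ such that $\sum pF^{-1}q^\dagger=E^{-1}$ and $\sum p^\dagger Eq=F$. With $q'=F^{-1}q^\dagger E^\dagger$, this says that $(E^{-1}E^\dagger,F^{-1}F^\dagger)$ is in the image of
$$M_{m,n}(R)\otimes M_{n,m}(R)\to M_m(R)\oplus M_n(R),\qquad p\otimes q'\mapsto(pq',q'p^{\dagger\dagger}).$$
In terms of matrix units, the image is spanned by the pairs $(\delta_{jh}\,ab\,e_{il},\ \delta_{li}\,b\bar{\bar a}\,e_{hj})$. So it is spanned by the off-diagonal matrices of each summand and the pairs $(ab\,e_{ii},b\bar{\bar a}\,e_{jj})$. Hence $(X,Y)\mapsto[\tr X-\tr Y]$ identifies the cokernel with $R_\natural$. $\square$

\medskip

For $m\geq2$ the algebra $M_m(R)$ has no non-zero commutative quotient. Corollary 1.5 therefore gives the following result.

\begin{coro}
Let $m,n\geq2$. Then $\B_R(E,F)\neq0$ if and only if $t(E)=t(F)$. In this case $(\B_R(E),\B_R(F),\B_R(E,F),\B_R(F,E))$ is a Hopf-Galois system, and $\Comod(\B_R(E))\cong^\otimes\Comod(\B_R(F))$.
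\end{coro}

\begin{ex}
{\rm For $R=k$ this is the non-vanishing theorem of \cite{Bi1}. For $R=k\times k$ with the flip, the matrices $(I_m,E^{-1})$ and $(I_n,F^{-1})$ give the algebra $H(E,F)$ of \cite{HG}. We recover the conditions $\tr E=\tr F$ and $\tr E^{-1}=\tr F^{-1}$, suggested in \cite{HG} and proved sufficient in \cite{Bi2}.

For $R=k^l$ with the cyclic shift and $l\geq3$, we have $R_\natural=0$, so there is no condition. Taking $l=2d$ and identity matrices, we see that for fixed $d\geq2$ the free Hopf algebras with $S^{2d}=\mathrm{id}$ on $M_n(k)^*$, $n\geq2$, studied in \cite{Ch}, all have the same monoidal category of comodules.

For the algebra of a finite group with $\bar g=g^{-1}$, there is one scalar condition for each conjugacy class, in any characteristic. For $R=k[z]/(z^2)$ with $\bar z=z$, we have $R_\natural=R$. Thus non-vanishing cannot in general be read off from the coradical.}
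\end{ex}

Finally, the free Hopf algebras of \cite{Ta1} are obtained from infinite-dimensional contexts. Let $\mathcal E$ be the coalgebra formed by the four components of a Morita-Takeuchi equivalence between two non-abelian coalgebras. Take $\cC=\mathcal E\oplus\mathcal E^{\rm cop}\oplus\mathcal E\oplus\cdots$, with $S$ the shift. Then $\rho$ and $\lambda$ are injective and their images meet trivially, so Corollary 1.5 always applies. For matrix coalgebras this is Proposition 5.2 of \cite{HG}.

\section{The regularity conditions}

We take $k=\mathbb Q$. We first show that without \textsf{(R2)} the axiom $\mathsf{(HG4')}$ is insufficient, and that no decidable condition can take its place. By Lemma 3.1, the contexts in the next statement all satisfy condition a) of Corollary 1.5.

\begin{prop}
There is no algorithm which, given a finite-dimensional local algebra $R$ with an anti-automorphism and $F\in GL_1(R)$ with $t(F)=t(1)$, decides whether $\B_R(1,F)$ is zero.
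\end{prop}

\pf Let $f_1,\dots,f_l$ be linearly independent Lie polynomials of degree at most $2$ in $y_1,\dots,y_n$. Let $W$ have basis $w_1,\dots,w_l$, and define $a_i\in W$ and $b_{ij}=-b_{ji}\in W$ by
$$\sum_sw_sf_s=\sum_ia_iy_i-\sum_{i<j}b_{ij}[y_i,y_j].$$
By linear independence, these elements span $W$. Let $R=k1\oplus\bigoplus_iku_i\oplus W$, with $u_iu_j=b_{ij}$ and $u_iW=Wu_i=W^2=0$. Define an anti-automorphism by $\bar u_i=-u_i+a_i$ and $\bar w=-w$ for $w\in W$. Since $u_i-\bar{\bar u}_i=2a_i$ and $u_iu_j-u_j\bar{\bar u}_i=2b_{ij}$, the space $W$ vanishes in $R_\natural$. So $F=1+w_l$ satisfies $t(F)=t(1)$.

Write $x=g+\sum u_ix_i+h$, with $h\in W\otimes L$. The defining relations of $L=\B_R(1,F)$ say that $g^2=1$, that $g$ commutes with the $x_i$, and that
$$\pm[g,h]+\sum_ia_igx_i-\sum_{i<j}b_{ij}[x_i,x_j]=w_l$$
for both signs. Put $y_i=gx_i$. We see that $L\neq0$ if and only if the equations $f_1=\cdots=f_{l-1}=0$, $f_l=1$ have a solution in a non-zero associative algebra. (Given a solution, take $g=1$ and $h=0$.)

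By Bokut's theorem \cite{Bo}, there is a finitely presented Lie algebra $\mathfrak g$ with unsolvable word problem. Let $\omega$ be a Lie polynomial in its generators. By adding generators for subexpressions and discarding dependent relations, we can compute a presentation of $\mathfrak g$ with generators $y_1=\omega,y_2,\dots,y_{n-1}$ and independent relations $f_1,\dots,f_{l-1}$ of degree at most $2$. Put $f_l=[y_1,y_n]$. If $\omega=0$ in $\mathfrak g$, our equations have no solution. If $\omega\neq0$, then $U(\mathfrak g)$ is a free left $k[y_1]$-module by the Poincar\'e-Birkhoff-Witt theorem. The left multiplications, together with $y_n=-d/dy_1$ with respect to a basis of this module, give a solution. So $\B_R(1,F)=0$ if and only if $\omega=0$. $\square$

\medskip

The smallest instance is $f_1=y_1$, $f_2=[y_1,y_2]$, for which $\dim R=5$ and $\B_R(1,F)=0$. Our last example shows that the injectivity hypothesis in \textsf{(R1)} cannot be omitted either.

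\begin{ex}
{\rm Let $R$ be the $13$-dimensional algebra of block matrices
$$x=\begin{pmatrix}v+wz&\beta b\\ \alpha a&g\end{pmatrix},\qquad v,w\in M_2(k),\ \alpha\in M_{1,2}(k),\ \beta\in M_{2,1}(k),\ g\in k,$$
where the symbols satisfy $ba=z$ and $ab=az=zb=z^2=0$. Let the bar be the transposition combined with the exchange of $a$ and $b$. Take $m=n=1$, $E=G\oplus1$ and $F=G_z\oplus1$, where
$$G_z=G+G'z=\begin{pmatrix}0&1\\2+z&0\end{pmatrix}.$$
The character $x\mapsto g$ embeds the trivial system $\cK=M_2(k)^*$ in $\cC=M_2(R)^*$. Its kernel is generated by the identity of the upper left block. This ideal is idempotent and vanishes in every commutative quotient of $R$. Hence $\cK\wedge\cK=\cK$ and \textsf{(R2)} holds.

Now regard the entries of $v,w,\alpha,\beta,g$ as a basis of $M$. The axiom $\mathsf{(HG4')}$ holds with
\begin{gather*}
\mu(g\otimes g)=1,\qquad\mu(v_{ij}\otimes v_{hl})=\delta_{ij}\delta_{hl},\\
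\mu(\alpha_i\otimes\alpha_j)=G'_{ij},\qquad\mu(\beta_i\otimes\beta_j)=(G^{-1}G'G^{-1})_{ij},
\end{gather*}
and $\mu=0$ on the other basis tensors.

In $H_{12}$ we have $g=1$. With $v_z=v+wz$, the defining relations include
\begin{gather*}
v_z^tGv_z+z\alpha^t\alpha=G_z,\qquad v_zG_z^{-1}v_z^t+z\beta\beta^t=G^{-1},\\
\alpha=-\beta^tGv,\qquad\alpha^t=-v^tG\beta.
\end{gather*}
The last three give $\alpha G^{-1}\alpha^t=\beta^tG\beta$. Put $\langle X,Y\rangle=\sum X_{ij}Y_{ij}$. Pair the first relation with $G_z^{-1}$ and the second with $G$. The two left sides agree, so $\langle G_z^{-1},G_z\rangle=\langle G,G^{-1}\rangle$. This reads $\frac52+\frac34z=\frac52$, and therefore $H_{12}=0$.}
\end{ex}

\begin{thebibliography}{99}
\small

\bibitem{Au} T. Aubriot, On the classification of Galois objects over the quantum group of a nondegenerate bilinear form, arXiv:math/0606147.

\bibitem{Be} G. M. Bergman, The diamond lemma for ring theory, Adv. Math. 29 (1978), 178--218.

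\bibitem{HG} J. Bichon, Hopf-Galois systems, J. Algebra 264 (2003), 565--581; arXiv:math/0204348.

\bibitem{Bi1} J. Bichon, The representation category of the quantum group of a non-degenerate bilinear form, Comm. Algebra 31 (2003), 4831--4851.

\bibitem{Bi2} J. Bichon, Corepresentation theory of universal cosovereign Hopf algebras, J. London Math. Soc. 75 (2007), 83--98.

\bibitem{Bi3} J. Bichon, Hopf-Galois objects and cogroupoids, Rev. Un. Mat. Argentina 55 (2014), 11--69.

\bibitem{Bo} L. A. Bokut, Unsolvability of the word problem, and subalgebras of finitely presented Lie algebras, Izv. Akad. Nauk SSSR Ser. Mat. 36 (1972), 1173--1219.

\bibitem{Ch} A. Chirvasitu, Subcoalgebras and endomorphisms of free Hopf algebras, arXiv:1002.3198.

\bibitem{Co} K. Coulembier, Homological kernels of monoidal functors, arXiv:2107.02374.

\bibitem{Gr} C. Grunspan, Quantum torsors, J. Pure Appl. Algebra 184 (2003), 229--255.

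\bibitem{Mo} S. Montgomery, Hopf algebras and their actions on rings, CBMS 82, Amer. Math. Soc., 1993.

\bibitem{Ni} W. D. Nichols, Quotients of Hopf algebras, Comm. Algebra 6 (1978), 1789--1800.

\bibitem{PP} A. Polishchuk and L. Positselski, Quadratic algebras, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Sc1} P. Schauenburg, Hopf bigalois extensions, Comm. Algebra 24 (1996), 3797--3825.

\bibitem{Sc2} P. Schauenburg, Faithful flatness over Hopf subalgebras: counterexamples, in: Interactions between ring theory and representations of algebras, Dekker, 2000, 331--344.

\bibitem{Ta1} M. Takeuchi, Free Hopf algebras generated by coalgebras, J. Math. Soc. Japan 23 (1971), 561--582.

\bibitem{Ta2} M. Takeuchi, Morita theorems for categories of comodules, J. Fac. Sci. Univ. Tokyo 24 (1977), 629--644.

\end{thebibliography}

\end{document}
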